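\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\aqprod}[3]{\left(#1;#2\right)_{#3}}
\newcommand{\crank}{\operatorname{crank}}
\newcommand{\dcrank}{\operatorname{dcrank}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}

\title{A Crank Modulo 16 for Partitions into Distinct Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
The number of partitions of $n$ into distinct parts is almost always divisible
by any given power of $2$. Monks explained the divisibility by $4$ with Dyson's
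rank and asked about higher powers. We give a statistic that splits these
partitions into $16$ equal classes for almost all $n$, with an explicit
exceptional set. We also prove that for all large powers of $2$ no such
splitting can come from weight one forms, CM forms, two-dimensional Artin
representations, and partial theta functions.
\end{abstract}

\maketitle

\section{Introduction}

A partition is called strict if its parts are distinct. We write $|\lambda|$ for
the sum of the parts of a partition $\lambda$, and $Q(n)$ for the number of strict
partitions of $n$. For example $Q(6)=4$, from $6$, $5+1$, $4+2$, and $3+2+1$.
Gordon and Ono \cite{GordonOno} proved that for every $j$,
\begin{align}\label{EqGordonOno}
	Q(n)\equiv 0 \pmod{2^j}
\end{align}
for almost all $n$, that is, for all $n$ outside a set of density zero. Their
proof rests on a theorem of Serre about modular forms and gives no way of
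dividing the partitions themselves into $2^j$ classes.

For Ramanujan's congruences for the partition function, such classes come from
Dyson's rank, which is the largest part minus the number of parts
\cite{AS}, and from the crank of Andrews and Garvan \cite{AndrewsGarvan}.
If the partition $\mu$ has exactly $\omega$ ones, then
\begin{align*}
	\crank(\mu) &=
	\begin{cases}
		\text{the largest part of }\mu & \text{if }\omega=0,\\
		(\text{the number of parts of $\mu$ larger than }\omega)-\omega
		& \text{if }\omega>0,
	\end{cases}
\end{align*}
and the empty partition has crank $0$.

For (\ref{EqGordonOno}), the case $j=1$ is explained by the parity of the number
of parts, through Euler's pentagonal number theorem. Alladi \cite{Alladi}
studied small $j$ by means of weighted partition identities. Monks \cite{Monks},
using work of Andrews, Dyson, and Hickerson \cite{ADH}, showed that the rank
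modulo $4$ splits the strict partitions of almost every $n$ into four equal
classes. She asked whether generalizations of the rank account for the higher
powers of $2$. To our knowledge no such statistic has been found for any
$j\ge3$. Here we give one for $j=3$ and $j=4$, and we find an obstruction for
large $j$.

To a strict partition $\lambda$ we attach an integer $k$ and a partition $\mu$.
We let $k$ be the number of parts congruent to $1$ modulo $4$ minus the number
of parts congruent to $3$ modulo $4$. We list the elements of
\begin{align}\label{EqMaya}
	\{m\ge 0: 4m+1 \text{ is a part of }\lambda\}
	\cup
	\{m<0: |4m+1| \text{ is not a part of }\lambda\}
\end{align}
as $m_1>m_2>\cdots$. The even parts of $\mu$ are the nonzero numbers among the
$2(m_i+i-k)$. For the odd parts of $\mu$, each part $2^ed$ of $\lambda$, with $d$
odd and $e\ge1$, contributes $2^{e-1}$ copies of $d$. We will see that
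$\lambda\mapsto(k,\mu)$ is a bijection with $|\lambda|=2k^2-k+2|\mu|$. We define
\begin{align*}
	\dcrank(\lambda) &= \crank(\mu)+4k.
\end{align*}
For example, $\lambda=9+6+3+2$ has $k=0$, $\mu=6+3+1$, and dcrank $1$, while
$\lambda=10+7+3$ has $k=-2$, $\mu=5$, and dcrank $-3$. The idea of taking the crank of
an extracted partition and adding a linear correction appears in
the St-crank of Berkovich and Garvan \cite{BG}.

By a pentagonal number we mean $m(3m-1)/2$ with $m\in\Z$. We count $0$ as both a
square and a triangular number.

\begin{theorem}\label{TheoremCrank}
Suppose $n$ is not the sum of a pentagonal number and a square, and $n-2$ is not
a triangular number. Then each residue modulo $16$ is the dcrank of exactly
$Q(n)/16$ strict partitions of $n$. These hypotheses hold for all but
$O(X/\sqrt{\log X})$ of the integers $n\le X$.
\end{theorem}

\begin{corollary}\label{CorollaryProgression}
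For $n\ge0$ and $1\le r\le 12$, the dcrank is equidistributed modulo $16$ on the
strict partitions of $169n+13r+7$.
\end{corollary}

The first case of Theorem \ref{TheoremCrank} is $n=20$, where the $64$ strict
partitions fall into $16$ classes of size $4$.

For an integer valued statistic $w$ on strict partitions we set
\begin{align*}
	S_w(z,q) &= \sum_{\lambda\text{ strict}} z^{w(\lambda)}q^{|\lambda|}.
\end{align*}
As in \cite{AndrewsGarvan,AS,Garvan}, we use that $w$ is equidistributed modulo $M$ on
the strict partitions of $n$ exactly when $q^n$ is absent from $S_w(\zeta,q)$ for
every $M^{th}$ root of unity $\zeta\ne1$. We write
\begin{align*}
	\aqprod{z_1,\dots,z_r}{q}{\infty} &= \prod_{i=1}^r\prod_{n=0}^\infty(1-z_iq^n),
\end{align*}
and, suppressing $q$ from the notation, we define
\begin{align*}
	B(z) &= \sum_{k=-\infty}^\infty z^kq^{2k^2-k},
	&
	C(z) &= \frac{\aqprod{q^2}{q^2}{\infty}}{\aqprod{zq^2,z^{-1}q^2}{q^2}{\infty}},
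	\\
	\Theta(z) &= \sum_{n=-\infty}^\infty (-z)^nq^{n^2},
	&
	P(z) &= \sum_{n=-\infty}^\infty (-1)^n\frac{z^{3n}+z^{1-3n}}{1+z}q^{n(3n-1)/2}.
\end{align*}
Apart from a small correction, $S_{\dcrank}(z,q)$ is
\begin{align*}
	F(z) &= B(z^4)C(z).
\end{align*}
Theorem \ref{TheoremCrank} is a consequence of the following evaluations.

\begin{theorem}\label{TheoremIdentities}
\begin{enumerate}
\item[(i)] We have $F(-1)=\Theta(-1)P(1)$.
\item[(ii)] If $\zeta$ is a root of unity of order $4$ or $8$, then
$F(\zeta)=\Theta(\zeta)P(\zeta)$.
\item[(iii)] If $\zeta$ is a root of unity of order $16$, then
\begin{align*}
	F(\zeta)
	&=
	\frac12\left(1-\zeta^2+\frac{1+\zeta^2}{\zeta^{-2}+1+\zeta^2}\right)\Theta(\zeta)P(\zeta)
	\\&\quad
	+\frac{1+\zeta^2}{2}\,\Theta(-\zeta)
	\left(\frac{P(\zeta^3)}{\zeta^{-1}+1+\zeta}
	+\frac{P(\zeta^5)}{\zeta^{-2}+\zeta^{-1}+1+\zeta+\zeta^2}\right).
\end{align*}
\end{enumerate}
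\end{theorem}

For general $j$, the question needs some restriction on $w$, since by
(\ref{EqGordonOno}) one could simply number the strict partitions of each $n$
consecutively. We restrict the series $S_w(\zeta,q)$, which must have almost all
coefficients zero. Call a power series \emph{thin} if, for some $\delta<1$, it has
$O(X^\delta)$ nonzero coefficients up to $q^X$. Unary theta functions, partial
theta functions, and false theta functions are thin. Let $\mathcal{L}$ be the
complex vector space spanned by the thin series and the series
$\sum_{N\ge1} a(N)q^{dN}$, where $d\ge1$ and $\sum a(N)N^{-s}$ is the
$L$-function of either a two-dimensional Artin representation of
$\operatorname{Gal}(\Qbar/\Q)$ or a newform with complex multiplication (CM).

The space $\mathcal{L}$ contains all holomorphic modular forms of weight one on
the groups $\Gamma_1(M)$, by Deligne and Serre \cite{DS}. By
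\cite[Th\'eor\`eme 17]{SerreChebotarev} it also contains every holomorphic
modular form on $\Gamma_0(M)$, with character and of integral weight at least
two, that has almost all coefficients zero.

We say that $w$ is of \emph{modular type} modulo $2^j$ if
$qS_w(\zeta,q^{24})\in\mathcal{L}$ whenever $\zeta^{2^j}=1$ and $\zeta\neq1$.
The rank is of modular type modulo $4$: at $\zeta=\pm i$ it gives a false theta
function \cite{Monks}, and at $\zeta=-1$ it gives a combination of twists of an
Artin series \cite{ADH,Cohen}. The dcrank is of modular type modulo $16$, because
the products in Theorem \ref{TheoremIdentities} are binary theta series. Our last
theorem says that this cannot go on, even if the statistic and the levels are
allowed to change with $j$.

\begin{theorem}\label{TheoremObstruction}
There is an integer $j_0$ such that for $j\ge j_0$, no statistic on strict
partitions is of modular type modulo $2^j$.
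\end{theorem}

Thus for statistics of modular type, Monks's question has a positive answer for
$j\le4$ and a negative answer for all large $j$. We do not determine $j_0$, so
finitely many exponents, beginning with $j=5$, remain undecided. We make no claim
about statistics that are not of modular type.

Section 2 contains the generating function of the dcrank and the product
identities we need. Theorem \ref{TheoremIdentities} is proved in Section 3, and
Theorem \ref{TheoremCrank} and its corollary are deduced in Section 4. Section 5
is independent of these and proves Theorem \ref{TheoremObstruction}.

\section{Preliminaries}

The next proposition combines Glaisher's bijection with the classical bijective
proof of the Jacobi triple product identity, as in \cite{Wright}.

\begin{proposition}\label{PropBijection}
The map $\lambda\mapsto(k,\mu)$ is a bijection from strict partitions to pairs
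consisting of an integer and a partition, and $|\lambda|=2k^2-k+2|\mu|$.
\end{proposition}
\begin{proof}
By uniqueness of binary expansions, the even parts of $\lambda$ correspond
bijectively to an arbitrary partition into odd parts, of half their sum.

The odd parts of $\lambda$ correspond bijectively, by (\ref{EqMaya}), to a set
of integers that is bounded above and contains all sufficiently negative
integers. Here $k$ is the number of non-negative integers in the set minus the
number of negative integers missing from it, so $m_i=k-i$ for large $i$. For
fixed $k$, these sets correspond bijectively to the partitions $\nu$ given by
$\nu_i=m_i+i-k$. When $\nu$ is empty, the odd parts of $\lambda$ are
$1,5,\dots,4k-3$ if $k\ge0$ and $3,7,\dots,4|k|-1$ if $k<0$, and their sum is
$2k^2-k$. Replacing an element $m$ of the set by a missing element $m+1$
increases this sum by $4$. Hence the odd parts of $\lambda$ sum to
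$2k^2-k+4|\nu|$, while the even parts of $\mu$ are the numbers $2\nu_i$.
\end{proof}

\begin{corollary}\label{CorGenFunction}
We have $S_{\dcrank}(z,q) = F(z)+(1-z)q^2B(z^4)$.
\end{corollary}
\begin{proof}
By \cite{AndrewsGarvan}, the series $\sum_\mu z^{\crank(\mu)}q^{2|\mu|}$ agrees
with $C(z)$ except at $q^2$, where its coefficient is $z^{-1}$ rather than
$z-1+z^{-1}$. Now apply Proposition \ref{PropBijection}.
\end{proof}

We let
\begin{align*}
	T(z) &= \aqprod{zq,z^{-1}q,q}{q}{\infty},
	&
	J_m &= \aqprod{q^m}{q^m}{\infty}.
\end{align*}
Both $T(z)$ and $C(z)$ are unchanged by $z\mapsto z^{-1}$.

\begin{proposition}\label{PropProducts}
We have
\begin{align}
	\label{EqQuintuple}
	P(z) &= \frac{J_1T(z^2)}{T(z)},
	\\
	\label{EqTC}
	T(z)C(z) &= J_1\Theta(z),
	\\
	\label{EqT2C}
	T(z^2)C(z) &= \Theta(z)P(z),
	\\
	\label{EqTT}
	T(z)T(-z) &= \frac{J_1^2J_2}{C(z^2)},
	\\
	\label{EqB}
	2B(z^2) &= (1-z)T(z)+(1+z)T(-z).
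\end{align}
\end{proposition}
\begin{proof}
Equation (\ref{EqQuintuple}) is the quintuple product identity. The triple
product identity gives $\Theta(z)=\aqprod{zq,z^{-1}q,q^2}{q^2}{\infty}$, and so
(\ref{EqTC}) follows on separating the even and odd powers of $q$ in $T(z)$.
These two give (\ref{EqT2C}), and (\ref{EqTT}) is immediate from the products.
Lastly, we separate even and odd $n$ in the triple product identity to get
\begin{align*}
	(1-z)T(z) &= \sum_{n=-\infty}^\infty(-z)^nq^{n(n-1)/2} = B(z^2)-zB(z^{-2}).
\end{align*}
Adding the same equation with $z\mapsto -z$ gives (\ref{EqB}).
\end{proof}

\section{Proof of Theorem \ref{TheoremIdentities}}

By (\ref{EqB}) with $z\mapsto z^2$ and (\ref{EqT2C}),
\begin{align}\label{EqFSplit}
	F(z) &= \frac{1-z^2}{2}\Theta(z)P(z)+\frac{1+z^2}{2}T(-z^2)C(z).
\end{align}
At $z=-1$ this is $T(-1)C(-1)=J_1\Theta(-1)$. Since $P(1)=J_1$, we have (i). If
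$\zeta$ has order $4$, then the second term of (\ref{EqFSplit}) vanishes at
$z=\zeta$. If $\zeta$ has order $8$, then $-\zeta^2=\zeta^{-2}$, so
$T(-\zeta^2)=T(\zeta^2)$ and (\ref{EqT2C}) applies to the second term as well.
This proves (ii). Part (iii) follows from (\ref{EqFSplit}) and the next
proposition.

\begin{proposition}\label{PropZeta16}
If $\zeta$ has order $16$, then
\begin{align*}
	T(-\zeta^2)C(\zeta)
	&=
	\frac{\Theta(\zeta)P(\zeta)}{\zeta^{-2}+1+\zeta^2}
	+\frac{\Theta(-\zeta)P(\zeta^3)}{\zeta^{-1}+1+\zeta}
	+\frac{\Theta(-\zeta)P(\zeta^5)}{\zeta^{-2}+\zeta^{-1}+1+\zeta+\zeta^2}.
\end{align*}
\end{proposition}
\begin{proof}
By Galois conjugation of the coefficients we may take $\zeta=e^{\pi i/8}$. We set
\begin{align*}
	[a] &= \sin\left(\frac{\pi a}{32}\right)T(e^{\pi ia/16}),
	&
	s_a &= \sin\left(\frac{\pi a}{16}\right),
\end{align*}
so that $[32-a]=[a]$. Up to a factor independent of $a$, the quantity $[a]$ is
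Jacobi's $\vartheta_1(\pi a/32)$. It therefore satisfies the three-term relation
of Weierstrass (see \cite{Koornwinder}),
\begin{align*}
	&[a+b][a-b][c+d][c-d]-[a+c][a-c][b+d][b-d]
	\\&\quad
	+[a+d][a-d][b+c][b-c]=0.
\end{align*}
The choices $(a,b,c,d)=(13,8,7,1)$ and $(15,8,7,3)$ give
\begin{align*}
	[7][9][12]-[5][8][11] &= \frac{[1][15][14][12]}{[6]},
	\\
	[5][8][11]-[7][9][4] &= \frac{[1][15][14][20]}{[10]}.
\end{align*}
We add these and divide by $[1][15][7][9]$ to obtain
\begin{align}\label{EqFourTerm}
	\frac{[12]-[4]}{[1][15]}
	&=
	\frac{[14]}{[7][9]}\left(\frac{[12]}{[6]}+\frac{[20]}{[10]}\right).
\end{align}

We have $[2a]=s_aT(\zeta^a)$, $\zeta^6=-\zeta^{-2}$, and $\zeta^7=-\zeta^{-1}$.
By (\ref{EqTT}),
\begin{align*}
	[1][15] &= \frac{s_1J_1^2J_2}{2C(\zeta)},
	&
	[7][9] &= \frac{s_7J_1^2J_2}{2C(-\zeta)}.
\end{align*}
As $s_{10}=s_6$, equation (\ref{EqFourTerm}) becomes
\begin{align*}
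	\frac{s_6T(-\zeta^2)-s_2T(\zeta^2)}{s_1}C(\zeta)
	&=
	s_6T(-\zeta)C(-\zeta)
	\left(\frac{T(\zeta^6)}{s_3T(\zeta^3)}+\frac{T(\zeta^{10})}{s_5T(\zeta^5)}\right).
\end{align*}
By (\ref{EqQuintuple}), (\ref{EqTC}), and (\ref{EqT2C}), this says
\begin{align*}
	T(-\zeta^2)C(\zeta)
	&=
	\frac{s_2}{s_6}\Theta(\zeta)P(\zeta)
	+\Theta(-\zeta)\left(\frac{s_1}{s_3}P(\zeta^3)+\frac{s_1}{s_5}P(\zeta^5)\right).
\end{align*}
The three denominators in the proposition are $s_6/s_2$, $s_3/s_1$, and $s_5/s_1$.
\end{proof}

\section{Proof of Theorem \ref{TheoremCrank}}

Let $\zeta\ne1$ be a $16^{th}$ root of unity. By Theorem
\ref{TheoremIdentities}, every exponent of $q$ in $F(\zeta)$ is the sum of a square
and a pentagonal number. The numbers $2k^2-k$ are the triangular numbers, so every
exponent in $q^2B(\zeta^4)$ is two more than a triangular number. For $n$ as in
the theorem, Corollary \ref{CorGenFunction} now shows that $q^n$ is absent from
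$S_{\dcrank}(\zeta,q)$. The number of strict partitions of $n$ with dcrank
congruent to $r$ modulo $16$ is the coefficient of $q^n$ in
\begin{align*}
	\frac1{16}\sum_{\zeta^{16}=1}\zeta^{-r}S_{\dcrank}(\zeta,q),
\end{align*}
and so it is $Q(n)/16$.

If $n=m(3m-1)/2+y^2$, then
\begin{align}\label{EqForm}
	24n+1 &= (6m-1)^2+24y^2.
\end{align}
A positive definite binary quadratic form represents $O(X/\sqrt{\log X})$
integers up to $X$ \cite{Bernays}, and there are $O(\sqrt X)$ triangular numbers
up to $X$. This completes the proof of the theorem.

For Corollary \ref{CorollaryProgression}, let $n'=169n+13r+7$. Then
$24n'+1=13(312n+24r+13)$ is divisible by $13$ and not by $13^2$. Since $-24$ is
not a square modulo $13$, this number is not of the form (\ref{EqForm}). If $n'-2$
were triangular, then $24n'+1=3x^2+46$ for some integer $x$. This would give
$x^2\equiv2\pmod{13}$, which is impossible. So Theorem \ref{TheoremCrank} applies
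to $n'$.

\section{Proof of Theorem \ref{TheoremObstruction}}

The Galois representations in the definition of $\mathcal{L}$ all satisfy one
group law. We will show that if the theorem were false, then Hecke operators and
differentiation would pass this law on to a newform without CM.

In this section we replace $q$ by $q^{1/24}$ in the definition of $\mathcal{L}$,
and we write series as $h=\sum_{N\ge0}h(N)q^{N/24}$. With $q=e^{2\pi i\tau}$, let
\begin{align*}
	u &= \frac{\eta(2\tau)}{\eta(\tau)} = \sum_{n=0}^\infty Q(n)q^{(24n+1)/24},
	&
	t &= u^{24},
	&
	\theta &= q\frac{d}{dq}.
\end{align*}
The function $t$ generates the field of modular functions for $\Gamma_0(2)$. Its
only zero is a simple zero at the cusp $\infty$, and its only pole is a simple pole
at the cusp $0$.

We fix a field isomorphism between $\mathbb{C}$ and $\Qbar_2$, and we write
$|\cdot|_2$ for the $2$-adic absolute value. Let $G=\operatorname{Gal}(\Qbar/\Q)$,
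and let $W$ be the closed normal subgroup generated by the commutators
$[x^{60},y^{60}]$ with $x,y\in G$. Let $\mathcal{F}$ be the span of the traces of
the continuous finite dimensional representations of $G$ over $\Qbar_2$ that are
trivial on $W$ and ramified at only finitely many primes.

We call a function $b$ on the primes \emph{approximable} if for every
$\varepsilon>0$ there is a $\Phi\in\mathcal{F}$ such that
\begin{align*}
	|b(\ell)-\Phi(\Frob_\ell)|_2 &\le \varepsilon
\end{align*}
for all $\ell$ outside a set of primes of density zero. We let $V$ be the set of
series $h$ such that $\ell\mapsto h(m\ell)$ is approximable for every $m\ge1$.

Directly from the definition, $V$ is a vector space and is closed under uniform
$2$-adic limits of coefficients. For each prime $p$ it is preserved by the
operations that replace $h(N)$ by $h(pN)$ or by $h(N/p)$, where $h(N/p)=0$ if
$p\nmid N$. It is also preserved by $24\theta$, which replaces $h(N)$ by $Nh(N)$,
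because $\mathcal{F}$ is closed under multiplication by the $2$-adic cyclotomic
character.

\begin{proposition}\label{PropUinV}
If there are statistics of modular type modulo $2^j$ for arbitrarily large $j$,
then $u\in V$.
\end{proposition}
\begin{proof}
Let $\sum a(N)N^{-s}$ be an $L$-function from the definition of $\mathcal{L}$.
Then $a$ is multiplicative, and $a(\ell)=\tr\rho(\Frob_\ell)$ for all large
$\ell$, where $\rho:G\to\GL_2(\Qbar_2)$ either has finite image or is induced from
a character of an imaginary quadratic field. If $\rho$ is induced, or if its
projective image is cyclic or dihedral, then the squares in $\rho(G)$ commute.
Otherwise the projective image is $A_4$, $S_4$, or $A_5$, and the $60^{th}$ powers
in $\rho(G)$ are scalars. In every case $\rho$ is trivial on $W$.

For fixed $m$ and all large $\ell$, the coefficient of index $m\ell$ in
$\sum a(N)q^{dN/24}$ is $a(m/d)a(\ell)$. A thin series has coefficient zero at
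$m\ell$ outside a set of primes of density zero. Hence for every
$g\in\mathcal{L}$ and $m\ge1$ there is a $\Phi\in\mathcal{F}$ with
$g(m\ell)=\Phi(\Frob_\ell)$ outside a set of primes of density zero.

Suppose $w$ is of modular type modulo $2^j$, and let
\begin{align*}
	g &= -\sum_{\zeta^{2^j}=1,\ \zeta\ne1}q^{1/24}S_w(\zeta,q).
\end{align*}
Then $g\in\mathcal{L}$. Also $u-g$ is $2^jq^{1/24}$ times the generating function
for strict partitions with $w\equiv0\pmod{2^j}$. Thus $|u(N)-g(N)|_2\le2^{-j}$ for
all $N$, and the result follows.
\end{proof}

It remains to show that $u\notin V$. The computation in the next proof is the
classical one behind the modular equations for Weber's functions.

\begin{proposition}\label{PropPowers}
If $u\in V$, then $u^b\in V$ for every positive integer $b$ prime to $6$.
\end{proposition}
\begin{proof}
We use induction on $b$. Write $b=pa$ with $p\ge5$ prime. By Newman's criterion
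for eta quotients \cite[Theorem 1.64]{OnoWeb}, and since $24\mid p^2-1$, the
function $u(p\tau)/u(\tau)^p$ is invariant under $\Gamma_0(2p)$. Let $R$ be the
trace of $u(p\tau)^a/u(\tau)^b$ from $\Gamma_0(2p)$ to $\Gamma_0(2)$. It has no
poles in the upper half plane, so it is a Laurent polynomial in $t$.

We set
\begin{align*}
	\gamma &= \begin{pmatrix}1&(p-1)/2\\2&p\end{pmatrix},
	&
	\gamma' &= \begin{pmatrix}p&(p-1)/2\\2&1\end{pmatrix}.
\end{align*}
The identity and the maps $\tau\mapsto\gamma(\tau+24m)$, for $0\le m<p$, represent
the cosets of $\Gamma_0(2p)$ in $\Gamma_0(2)$. We have
$p\gamma(\tau)=\gamma'(\tau/p)$ and $u(\tau+24)=u(\tau)$. Each of $\gamma$ and
$\gamma'$ fixes $t$, and so multiplies $u$ by a root of unity. Therefore, for some
root of unity $\epsilon$,
\begin{align}\label{EqHecke}
	u^bR
	&=
	u(p\tau)^a+\epsilon\sum_{m=0}^{p-1}u\left(\frac{\tau+24m}{p}\right)^a.
\end{align}
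If $h=u^a$, then the coefficient of index $N$ on the right is
$h(N/p)+\epsilon p\,h(pN)$. Thus $u^bR$ is in $V$ and involves only positive powers
of $q$.

We now let $\tau=iy$ with $y\to0$. From
$u(-1/\tau)=2^{-1/2}\eta(\tau/2)/\eta(\tau)$ we have
$u(iy)\sim2^{-1/2}e^{\pi/(24y)}$. For $0<m<p$, the cusp $24m/p$ has denominator $p$
and is equivalent to $0$ under $\Gamma_0(2)$. Hence $u((iy+24m)/p)$, like $u(piy)$,
is $O(e^{\pi/(24py)})$. So the term $m=0$ dominates in (\ref{EqHecke}), and $R$
tends to the nonzero constant $c=\epsilon2^{(b-a)/2}$ as $t\to\infty$.

It follows that $u^bR$ is $cu^b$ plus a finite linear combination of the
$u^{b-24i}$ with $i\ge1$. Only positive exponents $b-24i$ occur, because $u^bR$
involves only positive powers of $q$. These powers of $u$ are in $V$ by induction,
and so $u^b\in V$.
\end{proof}

Next we raise the weight. We set
\begin{align*}
	\varphi(q) &= \sum_{n=-\infty}^\infty q^{n^2},
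	&
	\psi(q) &= \sum_{n=0}^\infty q^{n(n+1)/2},
	\\
	A &= \varphi(-q)^4 = \frac{\eta(\tau)^8}{\eta(2\tau)^4},
	&
	s &= \frac{q\psi(q^2)^4}{\varphi(-q)^4} = \frac{\eta(4\tau)^8}{\eta(\tau)^8}.
\end{align*}
Let $\mathcal{R}$ be the closure of $\Z[t]$ in $\Z_2[[q]]$ under uniform $2$-adic
convergence of coefficients. The following lemma is an instance of Serre's theory
of $p$-adic modular forms \cite{SerrePadic}, but it has a short direct proof.

\begin{lemma}\label{LemmaRing}
We have $s\in\mathcal{R}$, $24\,\theta u=uA(1+32s)$,
$\theta\mathcal{R}\subseteq A\mathcal{R}$, and $\theta A\in A^2\mathcal{R}$.
\end{lemma}
\begin{proof}
We use Jacobi's identities \cite[Chapter 16, Entry 25]{Berndt},
\begin{align*}
	\varphi(q)\varphi(-q) &= \varphi(-q^2)^2,
	\\
	\varphi(q)^2-\varphi(-q)^2 &= 8q\psi(q^4)^2,
	\\
	\varphi(q)^4-\varphi(-q)^4 &= 16q\psi(q^2)^4.
\end{align*}
With $r=\varphi(q)^2/\varphi(-q)^2$, these and the product for $\varphi$ give
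\begin{align*}
	r^2 &= 1+16s,
	&
	t &= s+16s^2,
	&
	A(q^2) &= rA,
	&
	s(q^2) &= \frac{(r-1)^2}{64r}.
\end{align*}
Iterating $s=t-16s^2$ shows that $s\in\mathcal{R}$, so $\mathcal{R}$ is also the
closure of $\Z[s]$. By the binomial series, $r\in1+8\mathcal{R}$. In particular $r$
is a unit of $\mathcal{R}$, and $q\mapsto q^2$ preserves both $\mathcal{R}$ and
$A\mathcal{R}$.

By Jacobi's four squares theorem, $\theta s/s=\varphi(q)^4=A(1+16s)$. Thus
$\theta s=At$, which gives $\theta\mathcal{R}\subseteq A\mathcal{R}$ and
$24\,\theta u/u=\theta t/t=A(1+32s)$.

Lastly, let $L=\theta A/A$. The logarithmic derivative of $A(q^2)=rA$ is
$2L(q^2)=L+8As$. Hence
\begin{align*}
	L &= -8\sum_{i=0}^\infty 2^iA(q^{2^i})s(q^{2^i}),
\end{align*}
and this converges $2$-adically in $A\mathcal{R}$.
\end{proof}

\begin{proposition}\label{PropWeights}
If $u\in V$, then $uA^n\mathcal{R}\subseteq V$ for every $n\ge0$.
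\end{proposition}
\begin{proof}
The case $n=0$ follows from Proposition \ref{PropPowers}, as $ut^i=u^{24i+1}$ and
$V$ is closed under uniform limits. By Lemma \ref{LemmaRing}, for
$R\in\mathcal{R}$ we have
\begin{align*}
	24\,\theta(uA^nR) &= uA^{n+1}(R+2\Lambda R),
\end{align*}
where $\Lambda$ is a $\Z_2$-linear map from $\mathcal{R}$ to itself that depends on
$n$. The map $1+2\Lambda$ has inverse $\sum_{i\ge0}(-2\Lambda)^i$. So $24\theta$
maps $uA^n\mathcal{R}$ onto $uA^{n+1}\mathcal{R}$, and we are done by induction.
\end{proof}

\begin{proposition}\label{PropNewform}
If $u\in V$, then there is a newform $f$ of weight at least $4$, without CM, whose
coefficients $\ell\mapsto a_f(\ell)$ are approximable.
\end{proposition}
\begin{proof}
For $0\le i<n$, the eta quotient $uA^{2n}t^i$ has weight $4n$. In the local
parameters of $\Gamma_0(2)$ it has order $i+\frac1{24}$ at $\infty$ and order
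$n-i-\frac1{24}$ at $0$. By Newman's criterion, after $\tau\mapsto24\tau$ these are
$n$ linearly independent cusp forms of weight $4n$ on $\Gamma_1(1152)$.

A CM newform of weight $4n$ and level dividing $1152$ comes from a Hecke character
of an imaginary quadratic field. The field and the conductor lie in a finite list
that does not depend on $n$, and two characters with the same field, conductor, and
infinity type differ by a ray class character. So the CM newforms and their
oldforms span a space of dimension bounded independently of $n$. For large $n$,
some $h=uA^{2n}t^i$ with $0\le i<n$ therefore has a nonzero component at a newform
without CM. By Proposition \ref{PropWeights}, $h\in V$.

We write $h=\sum_fh_f$, where $f$ runs over finitely many distinct newforms and
$h_f(24\tau)$ is a nonzero linear combination of the $f(d\tau)$ with $d\mid1152$.
For primes $\ell\nmid6m$, the coefficients satisfy
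\begin{align*}
	h(m\ell) &= \sum_f h_f(m)a_f(\ell).
\end{align*}
The $h_f$ are linearly independent, so finitely many of these equations can be
solved for the $a_f(\ell)$, with coefficients that do not depend on $\ell$. Thus
every $a_f$ that occurs is approximable.
\end{proof}

We can now finish the proof. Suppose the theorem is false. Then $u\in V$ by
Proposition \ref{PropUinV}, and we may take $f$ as in Proposition
\ref{PropNewform}. By Deligne's theorem there is a continuous representation
$\rho:G\to\GL_2(K)$, with $K$ finite over $\Q_2$, which is unramified outside
$2$ and $3$ and has $\tr\rho(\Frob_\ell)=a_f(\ell)$ for $\ell\ge5$. Ribet
\cite[Sections 2 and 4]{Ribet} proved that $\rho$ is absolutely irreducible and that,
since $f$ has weight at least two and no CM, $\rho(G)$ has no open abelian subgroup.

Given $\varepsilon>0$, we choose $\Phi\in\mathcal{F}$ that approximates $a_f$ to
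within $\varepsilon$. The set of $g\in G$ with
$|\tr\rho(g)-\Phi(g)|_2>\varepsilon$ is open and stable under conjugation, and it
contains $\Frob_\ell$ only for a set of primes of density zero. By the Chebotarev
density theorem it is empty. Since $\Phi(gx)=\Phi(g)$ for $x\in W$, and
$\varepsilon$ is arbitrary, we find that
\begin{align*}
	\tr\big(\rho(g)(\rho(x)-1)\big) &= 0
\end{align*}
for all $g\in G$ and $x\in W$. By absolute irreducibility the $\rho(g)$ span all
$2\times2$ matrices, so $\rho$ is trivial on $W$. That is, the $60^{th}$ powers in
$\rho(G)$ commute.

However, $\rho(G)$ is a compact $2$-adic Lie group, and $x\mapsto x^{60}$ has
invertible derivative at the identity. So the $60^{th}$ powers contain an open
subgroup of $\rho(G)$, which must then be abelian. This contradicts Ribet's
theorem, and Theorem \ref{TheoremObstruction} follows.

\end{document}
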